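\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Rmk}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Non Existence in $H^2$ for the Stable\\
2D Boussinesq Equations via Small Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bianchini and Mart\'inez-Zoroa recently showed that an arbitrarily small $H^2$ perturbation of the stable density $-x_2$, released from rest, can generate a unique strong solution of the 2D Boussinesq equations whose density perturbation and vorticity lie outside $H^2$ and $H^1$, respectively, at every positive time. We give a short, self-contained proof of their theorem.

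The initial density is explicit. It consists of a hole in the stratification and a single sequence of round bubbles, each much smaller than its distance to the origin. The strain created by a bubble is determined by one moment of its vorticity, and one continuity argument controls all the bubbles at once. No gluing, approximate solutions or oscillating layers are needed. The proof also shows that the solution stays in $H^s\times H^{s-1}$ for all $1\le s<2$.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider the inviscid Boussinesq equations on $\R^2$, written for the density $\rho$ and the vorticity $\omega$:
\begin{equation}\label{eq:B}
\begin{cases}
\de_t\rho+\bu\cdot\nabla\rho=0,\\
\de_t\omega+\bu\cdot\nabla\omega=-\de_{x_1}\rho,\\
\bu=\bu[\omega]:=\nabla^\perp\Delta^{-1}\omega .
\end{cases}
\end{equation}
Here $\nabla^\perp=(-\de_{x_2},\de_{x_1})$, and $\omega\mapsto\bu[\omega]$ has kernel $\mathbf K(x)=(-x_2,x_1)/(2\pi|x|^2)$. The pair $(-x_2,0)$ is a linearly stable equilibrium. In terms of the perturbation $\theta:=\rho+x_2$, the equations become
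\begin{equation}\label{eq:SB}
\de_t\theta+\bu\cdot\nabla\theta=u_2,\qquad
\de_t\omega+\nabla\cdot(\bu\,\omega)=-\de_{x_1}\theta .
\end{equation}
By a \emph{strong solution} on $[0,T]$ we mean a distributional solution of \eqref{eq:SB} with
\[
(\theta,\omega)\in X_T:=C([0,T];H^1\times L^2)\cap C^1([0,T];L^2\times\dot H^{-1}).
\]

\subsection{Motivation and earlier work}
The space $H^2\times H^1$ is critical for \eqref{eq:SB}: it just fails to control the Lipschitz norms of $\theta$ and $\bu$, on which the local theory \cite{CN,EW} rests.

\medskip
\noindent\textbf{Critical ill-posedness for the Euler equations.}
Bourgain and Li \cite{BL} discovered that a large Lagrangian deformation near a hyperbolic point inflates critical Sobolev norms. Shorter proofs were found by Elgindi and Jeong \cite{EJ}, using the description of the velocity near such a point due to Kiselev and \v Sver\'ak \cite{KS}, and by Jeong and Kim \cite{JK1}. For SQG, Jeong and Kim \cite{JK2} take an explicit sum of bubbles as data and locate the bubbles inductively, starting from the largest.

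\medskip
\noindent\textbf{Ill-posedness for stratified fluids.}
For the Boussinesq system, ill-posedness is known in $L^\infty$-based spaces \cite{EM,BHI} and in supercritical spaces \cite{LY,CX}. In $H^2$, Bianchini, C\'ordoba and Mart\'inez-Zoroa \cite{BCMZ} treated the stable IPM equation by removing the stratification near the origin. Bianchini and Mart\'inez-Zoroa \cite{BMZ} then proved Theorem~\ref{thm:main} below, and theirs is the only earlier proof we know of. A central difficulty is to keep $\nabla\rho$ bounded although $\bu$ is not Lipschitz. In \cite{BMZ} the data are built by infinitely many gluing steps, in each of which the true solution is compared with two model systems in high Sobolev norms. One family of layers creates the deformation. A second, oscillating family, inserted at adaptively chosen steps, turns it into growth of the norm.

\medskip
\noindent\textbf{What is new in this proof.}
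We use a single family of layers, fixed in advance, and estimate only exact solutions. The $n$-th layer is a pair of bubbles with density gradient of size $b_n$, whose radius is $\eta_n$ times their distance to the origin. Its $H^2$ norm is of size $b_n$ whatever $\eta_n$ is, but the strain it creates at the origin is at most of size $b_n\eta_n^3$. These two quantities can therefore be prescribed independently, and we take
\[
b_n=\frac1{\sqrt n\,\log n},\qquad b_n\eta_n^3=\frac1n .
\]
We shall see that the preceding layers compress the $n$-th one horizontally by a factor $\lambda_n(t)$ with
\[
(t^2\log n)^{1/4}\lesssim\lambda_n(t)\lesssim n^{t}\qquad\text{for large }n.
\]
For short times the decay of $b_n$ absorbs the upper bound, and this gives existence. The lower bound gives $\sum b_n^2\lambda_n^4=\infty$, which is the loss of regularity. The smallness of $\eta_n$ has a second use. It reduces the strain created by a layer to the moment $\int x_1x_2\,\omega\,dx$ of that layer, and the evolution of this moment follows from one integration by parts.

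Several ingredients are borrowed. The hole is the idea of \cite{BCMZ}. The symmetry class (see also \cite{KPY}), the direction of the compression and the use of the harmonic series are as in \cite{BMZ}, and the factor $\lambda_n^{-4}\int_0^t\lambda_n$ in \eqref{eq:increment} appears for a linear model in \cite[Lemma~2.4]{BMZ}. The induction over explicit bubbles is in the spirit of \cite{EJ,JK1,JK2}, estimate \eqref{eq:hyperbolic} is an elementary analogue of the key lemma of \cite{KS}, and Lemma~\ref{lem:stability} is Yudovich's argument \cite{Y}. All of these are proved here. We quote only the classical facts listed in Section~\ref{sec:notation}.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem~1.1]{BMZ}.

\begin{thm}[Instantaneous loss of $H^2$ regularity near $-x_2$]\label{thm:main}
Let $\epsilon>0$. There are $T>0$, a function $\rho_{\rm in}$ with $\|\rho_{\rm in}\|_{H^2(\R^2)}\le\epsilon$, and a strong solution $(\rho,\omega)$ of \eqref{eq:B} on $[0,T]$ with data $(-x_2+\rho_{\rm in},0)$, such that:
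\begin{enumerate}[{\rm(i)}]
\item \textbf{Regularity:} $(\rho+x_2,\omega)\in C([0,T];(H^1\cap C^1)\times(L^2\cap C^0))\cap C^1([0,T];L^2\times\dot H^{-1})$.
\item \textbf{Norm explosion:} $\|\rho(t)+x_2\|_{H^2}=\infty$ and $\|\omega(t)\|_{H^1}=\infty$ for every $t\in(0,T]$.
\item \textbf{Uniqueness:} no other solution with $(\rho+x_2,\omega)\in X_T$ has the same initial data.
\end{enumerate}
\end{thm}

\begin{Rmk}[\textbf{Additional regularity}]\label{rmk:extra}
The proof also gives $(\rho+x_2,\bu)\in C([0,T];H^s)$ for every $s<2$, as anticipated in \cite[Remark~1.4]{BMZ}. In particular $\bu\in C([0,T];C^\alpha)$ for every $\alpha<1$. Moreover, $\bu\in C([0,T];C^1(\R^2\setminus B_R))$ for every $R>0$.
\end{Rmk}

\subsection{Conventions and classical tools}\label{sec:notation}
We write $B_R$ for the open disk of radius $R$ about the origin, $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $D_t=\de_t+\bu\cdot\nabla$. The spaces $C^0$ and $C^1$ carry their supremum norms. We may assume $\epsilon\le1$.

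The constants $C,c>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, may depend on $\epsilon$ and on a fixed bump function. \emph{They never depend on time or on the parameters $T,n_0,n,N$ below.} In the course of the proof we decrease $T\le1$ and increase $n_0$ finitely many times, in terms of these constants only.

\begin{Def}
We say that $(\rho,\omega)$ is symmetric if $\rho$ is even in $x_1$ and odd in $x_2$, and $\omega$ is odd in each variable.
\end{Def}

For such an $\omega$, the component $u_i[\omega]$ vanishes on $\{x_i=0\}$. If moreover $\omega\in L^2$ vanishes near the origin, differentiating the kernel gives
\begin{equation}\label{eq:strain}
\nabla\bu[\omega](0)=\diag(-k,k),\qquad k=-\frac1\pi\int_{\R^2}\frac{x_1x_2}{|x|^4}\,\omega(x)\,dx .
\end{equation}
Besides the usual Sobolev and Poincar\'e inequalities, we use the following facts.
\begin{itemize}
\item The Calder\'on--Zygmund and log-Lipschitz estimates (see \cite[Chapter~8]{MB}; the second follows from the first by Morrey's inequality):
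\begin{align}
\|\nabla\bu[\omega]\|_p&\le Cp\,\|\omega\|_p, && 2\le p<\infty,\label{eq:CZ}\\
|\bu[\omega](x)-\bu[\omega](0)|&\le C\|\omega\|_{L^2\cap L^\infty}\,|x|\log(1/|x|), && |x|\le1/2.\label{eq:LL}
\end{align}
\item The Gagliardo--Nirenberg and Morrey inequalities:
\begin{equation}\label{eq:GN}
\|g\|_\infty\le C\|g\|_4^{1/2}\|\nabla g\|_4^{1/2},\qquad |g(x)-g(y)|\le C\|\nabla g\|_4\,|x-y|^{1/2}.
\end{equation}
\item Local existence for smooth data. If $\theta(0)\in C_c^\infty$ and $\omega(0)=0$, then \eqref{eq:SB} has a unique maximal solution with $(\theta,\bu)\in C^1([0,T^*);H^m)$ for all $m$. If $T^*<\infty$, then $\|\nabla\bu\|_\infty+\|\nabla\theta\|_\infty$ is unbounded on $[0,T^*)$. See \cite{CN} and \cite[Section~4]{EW}; the two linear terms cancel in the $H^m$ energy estimate. By uniqueness, symmetry is preserved.
\end{itemize}

\section{Constructing the layers}
\subsection{Initial data}
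Fix a radial $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. For $n\ge2$ set
\begin{equation}\label{eq:parameters}
r_n=e^{-8^n},\qquad b_n=\frac1{\sqrt n\,\log n},\qquad \eta_n=\frac{(\log n)^{1/3}}{n^{1/6}},\qquad \ell_n=\eta_nr_n,
\end{equation}
so that $r_{n+1}=r_n^8$ and $b_n\eta_n^3=1/n$. With $e_2=(0,1)$, define
\[
\chi(x)=\frac1J\sum_{j=1}^J\varphi(2^jx),\qquad
f_n(x)=b_n\ell_n\left[\varphi\Big(\frac{x+r_ne_2}{\ell_n}\Big)-\varphi\Big(\frac{x-r_ne_2}{\ell_n}\Big)\right].
\]
The initial perturbation is
\begin{equation}\label{eq:data}
\rho_{\rm in}=x_2\,\chi+\sum_{n\ge n_0}f_n .
\end{equation}
The first term cancels the background on $B_\delta$, where $\delta:=2^{-J-1}$. We take $n_0$ so large that $r_{n_0-1}\le\delta$ and $\eta_n\le1/2$ for $n\ge n_0$. Then the $f_n$ have disjoint supports inside $B_\delta$, and $x_2f_n\le0$.

\begin{lem}\label{lem:data}
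If $J$ and then $n_0$ are large enough, the series \eqref{eq:data} converges in $H^2$, and its sum and all its partial sums have $H^2$ norm at most $\epsilon$.
\end{lem}

\begin{proof}
All terms are supported in $B_1$, so by Poincar\'e's inequality it suffices to estimate second derivatives. The Hessian of $x_2\varphi(2^jx)$ is supported in $\{2^{-j-1}\le|x|\le2^{-j}\}$, and its $L^2$ norm does not depend on $j$. Hence, with constants depending only on $\varphi$,
\[
\|\nabla^2(x_2\chi)\|_2^2=\frac CJ,\qquad \Big\|\nabla^2\sum_{n=m}^{m'}f_n\Big\|_2^2=C'\sum_{n=m}^{m'}b_n^2 .
\]
The claim follows because $\sum b_n^2<\infty$.
\end{proof}

From now on $J$, and with it $\delta$, is fixed in terms of $\epsilon$.

\subsection{Transport of the layers}
Fix $N\ge n_0$. Until Section~\ref{sec:proof}, $(\rho,\omega)$ denotes the smooth symmetric solution on $[0,T^*)$ with data
\begin{equation}\label{eq:truncated}
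\rho(0)=-x_2(1-\chi)+\sum_{n=n_0}^Nf_n,\qquad \omega(0)=0,
\end{equation}
and $\Phi_t$ denotes its area-preserving flow. The index $n$ ranges over $\{n_0,\dots,N\}$ and the index $j$ over $\{0\}\cup\{n_0,\dots,N\}$.

Let $S_0(0)=\R^2\setminus B_\delta$, let $S_n(0)$ be the union of the two closed disks of radius $\ell_n$ centered at $\pm r_ne_2$, and put $S_j=S_j(t)=\Phi_t(S_j(0))$. These closed sets are disjoint, $|S_n|=2\pi\ell_n^2$, and both $\rho$ and $\omega$ vanish outside their union. The \emph{$j$-th layer} is $(\rho^j,\omega^j):=\mathbf 1_{S_j}(\rho,\omega)$. It is smooth and symmetric, and it satisfies
\begin{equation}\label{eq:layer}
D_t\rho^j=0,\qquad D_t\omega^j=-\de_{x_1}\rho^j,\qquad \omega^j(0)=0 .
\end{equation}
We measure each layer at its own scale. With $\ell_0:=1$, let
\begin{align*}
\|g\|_{(j)}&:=\|g\|_{L^2(S_j)}+\ell_j^{1/2}\|g\|_{L^4(S_j)},\\
E_j(t)&:=\sup_{[0,t]}\Big(\|\nabla\rho^j\|_\infty+\|\nabla^2\rho^j\|_{(j)}+\|\nabla\omega^j\|_{(j)}\Big).
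\end{align*}
Then $1\le E_0(0)\lesssim1$ and, by scaling, $E_n(0)\simeq b_n$.

\begin{lem}\label{lem:transport}
For every $j$ we have $\|\omega^j(t)\|_\infty\le tE_j(t)$ and
\begin{equation}\label{eq:gronwall}
E_j(t)\le E_j(0)\exp\Big(C\int_0^t\big(1+\|\nabla\bu\|_{L^\infty(S_j)}+\|\nabla^2\bu\|_{(j)}\big)\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
The first bound is immediate from \eqref{eq:layer}. Differentiating \eqref{eq:layer} gives
\begin{gather*}
|D_t\nabla\rho^j|\lesssim|\nabla\bu||\nabla\rho^j|,\qquad
|D_t\nabla^2\rho^j|\lesssim|\nabla\bu||\nabla^2\rho^j|+|\nabla^2\bu|\,\|\nabla\rho^j\|_\infty,\\
|D_t\nabla\omega^j|\lesssim|\nabla\bu||\nabla\omega^j|+|\nabla^2\rho^j| .
\end{gather*}
Integrate along the flow, take norms over $S_j$, and apply Gr\"onwall's inequality.
\end{proof}

\section{Inner and outer contributions to the velocity}
In this section we work on an interval $[0,\tau]$, with $\tau\le T$ and $\tau<T^*$, on which
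\begin{equation}\label{eq:boot}
E_0\le2E_0(0)\qquad\text{and}\qquad E_n\le1\quad\text{for }n_0\le n\le N .
\end{equation}
This assumption is removed in Lemma~\ref{lem:closing}. We first confine the layers to the disjoint closed annuli
\[
A_n:=\{r_n^2\le|x|\le r_n^{1/2}\}.
\]

\begin{lem}[Separation of the layers]\label{lem:separation}
Assume \eqref{eq:boot}. Then, on $[0,\tau]$,
\begin{equation}\label{eq:low}
\|(\theta,\bu)\|_{H^1}+\|\nabla\theta\|_\infty+\|\omega\|_\infty\lesssim1,
\end{equation}
and $S_n\subset A_n$, $S_0\subset\{|x|\ge\delta^2\}$.
\end{lem}

\begin{proof}
The layers have disjoint supports, so $\|\nabla\rho\|_\infty+\|\omega\|_\infty\lesssim1$. The energy $\|\theta\|_2^2+\|\bu\|_2^2$ is conserved. Since $D_t\nabla\theta=-(\nabla\bu)^{\mathsf T}\nabla\rho$, $D_t\omega=-\de_{x_1}\theta$ and $\|\nabla\bu\|_2=\|\omega\|_2$, Gr\"onwall's inequality bounds $\|\nabla\theta\|_2+\|\omega\|_2$. This proves \eqref{eq:low}.

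By \eqref{eq:LL} and $\bu(0,t)=0$, for $a\ne0$ we have $|\frac d{dt}\log\log(1/|\Phi_t(a)|)|\le C$ whenever $|\Phi_t(a)|\le1/2$. If $e^{CT}\le3/2$, it follows that
\[
|a|^{3/2}\le|\Phi_t(a)|\le|a|^{2/3}\qquad\text{for }|a|\le1/4 .
\]
On $S_n(0)$ we have $r_n/2\le|a|\le2r_n$, so $S_n\subset A_n$. A particle of $S_0$ that enters $B_\delta$ must first cross $\{|x|=\delta\}$, and by the same estimate it then stays outside $B_{\delta^{3/2}}$.
\end{proof}

For $n_0\le n\le N+1$, define the strain at the origin due to the layers preceding the $n$-th, and the corresponding deformation, by
\[
k_n(t):=\de_{x_2}u_2\Big[\sum_{j<n}\omega^j\Big](0,t),\qquad \lambda_n(t):=\exp\int_0^tk_n(s)\,ds .
\]
The next lemma says that, on $A_n$, this strain is the only large part of $\nabla\bu$.

\begin{lem}\label{lem:velocity}
Assume \eqref{eq:boot}. Then, on $[0,\tau]$ and for $n_0\le n\le N$,
\begin{gather}
\|\nabla\bu-\diag(-k_n,k_n)\|_{L^\infty(A_n)}\lesssim E_n+r_n^{1/4},\qquad \|\nabla^2\bu\|_{(n)}\lesssim1,\label{eq:vel-n}\\
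|k_{n_0}|+\|\nabla\bu\|_{L^\infty(S_0)}+\|\nabla^2\bu\|_{(0)}\lesssim1,\qquad \|\nabla\bu\|_\infty\lesssim N.\label{eq:vel-0}
\end{gather}
\end{lem}

\begin{proof}
Write $\bu=\bu[\omega^n]+\bu^{\rm ext}+\bu^{\rm int}$, where $\bu^{\rm ext}$ is generated by the layers $j<n$ and $\bu^{\rm int}$ by the layers $j>n$.

\emph{The layer itself.} We have $\|\omega^j\|_4\lesssim\ell_j^{1/2}E_j$, by Lemma~\ref{lem:transport} if $j\ne0$ and by \eqref{eq:low} if $j=0$. Hence \eqref{eq:CZ} and \eqref{eq:GN} give, for every $j$,
\begin{equation}\label{eq:self}
\|\nabla^2\bu[\omega^j]\|_{(j)}\lesssim E_j,\qquad
\|\nabla\bu[\omega^j]\|_\infty\lesssim\|\omega^j\|_4^{1/2}\|\nabla\omega^j\|_4^{1/2}\lesssim E_j .
\end{equation}
In particular $|k_{n_0}|\lesssim1$ and $\|\nabla\bu\|_\infty\lesssim N$.

\emph{The outer layers.} Their total vorticity is bounded and vanishes for $|y|<r_{n-1}^2=r_n^{1/4}$. Since $|\nabla^m\mathbf K(y)|\lesssim|y|^{-m-1}$ for $m=1,2$, we get for $|x|\le r_n^{1/2}$
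\[
|\nabla^2\bu^{\rm ext}(x)|\lesssim\int_{|y|\ge r_n^{1/4}}\frac{dy}{|y|^3}\lesssim r_n^{-1/4},
\qquad\text{hence}\qquad
|\nabla\bu^{\rm ext}(x)-\diag(-k_n,k_n)|\lesssim r_n^{1/4}.
\]

\emph{The inner layers.} Their total vorticity is bounded and vanishes for $|y|>r_{n+1}^{1/2}=r_n^4$. Thus
\begin{equation}\label{eq:inner}
|\nabla^m\bu^{\rm int}(x)|\lesssim r_n^8\,|x|^{-m-1}\le r_n^2\qquad\text{for }|x|\ge r_n^2,\quad m=1,2 .
\end{equation}

Adding the three contributions and using $\|1\|_{(n)}\simeq\ell_n\le r_n$, we obtain \eqref{eq:vel-n}. The bounds on $S_0\subset\{|x|\ge\delta^2\}$ follow from \eqref{eq:self} with $j=0$ and from the first inequality in \eqref{eq:inner}, which holds for $\bu-\bu[\omega^0]$ with $n=n_0-1$.
\end{proof}

\section{Growth of the deformation}
We now compute how much strain one layer adds to that of its predecessors. This is the main step.

\begin{lem}\label{lem:key}
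Assume \eqref{eq:boot}, and suppose that for some $n\in\{n_0,\dots,N\}$
\begin{equation}\label{eq:induction}
k_{n_0}\le k_n\le k_{n_0}+\log n\qquad\text{on }[0,\tau].
\end{equation}
Then, for $0\le s\le t\le\tau$,
\begin{gather}
1\lesssim\lambda_n(s)\lesssim\lambda_n(t),\qquad E_n(t)\lesssim b_nn^{1/10},\label{eq:size}\\
|x_1|\lesssim\frac{\ell_n}{\lambda_n(t)}\quad\text{and}\quad|x_2|=r_n\lambda_n(t)\big(1+O(\eta_n)\big)\qquad\text{for }x\in S_n(t),\label{eq:shape}\\
Q_n(t):=-\int x_1x_2\,\omega^n(x,t)\,dx\simeq b_n\ell_n^3r_n\int_0^t\lambda_n,\label{eq:moment}\\
k_{n+1}(t)-k_n(t)\simeq\frac1{n\,\lambda_n(t)^4}\int_0^t\lambda_n .\label{eq:increment}
\end{gather}
\end{lem}

\begin{proof}
\emph{Size.} By \eqref{eq:induction} and \eqref{eq:vel-0}, $-C\le k_n\le C+\log n$. The lower bound gives the first part of \eqref{eq:size}. Inserting \eqref{eq:vel-n} into \eqref{eq:gronwall} gives $E_n\lesssim b_nn^{CT}$, which is the second part once $CT\le1/10$.

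\emph{Shape.} Let $\mathbf w=\bu-(-k_nx_1,k_nx_2)$. By \eqref{eq:vel-n} and \eqref{eq:size}, $|\nabla\mathbf w|\lesssim n^{-2/5}\lesssim\eta_n$ on $A_n$. The component $w_i$ vanishes on $\{x_i=0\}$, and every $x\in A_n$ is joined to that line by a circular arc in $A_n$ of length at most $\frac\pi2|x_i|$. Therefore
\begin{equation}\label{eq:hyperbolic}
u_1=\big(-k_n+O(\eta_n)\big)x_1,\qquad u_2=\big(k_n+O(\eta_n)\big)x_2\qquad\text{on }A_n .
\end{equation}
A particle starting at $a\in S_n(0)$ stays in $A_n$, so
\begin{equation}\label{eq:flow}
\Phi_t(a)=\big(a_1\lambda_n(t)^{-1}e^{O(\eta_n)},\ a_2\lambda_n(t)\,e^{O(\eta_n)}\big).
\end{equation}
As $|a_1|\le\ell_n$ and $|a_2|=r_n(1+O(\eta_n))$, this proves \eqref{eq:shape}.

\emph{Moment.} Put $\mu_n=b_n\ell_n^3r_n=r_n^4/n$ and $\gamma_n=\eta_nn^{1/10}$. By \eqref{eq:parameters}, $\gamma_n\to0$. On $S_n$ we have $|x_1x_2|\lesssim\ell_nr_n$ and $|\omega^n|\le tE_n\lesssim t\,b_nn^{1/10}$. Since $|S_n|\simeq\ell_n^2$,
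\begin{equation}\label{eq:error}
\eta_n\int|x_1x_2\,\omega^n|\,dx\lesssim\gamma_n\mu_n t .
\end{equation}
By \eqref{eq:hyperbolic}, the strain $k_n$ cancels in $D_t(x_1x_2)=O(\eta_n|x_1x_2|)$. Using \eqref{eq:layer}, an integration by parts and \eqref{eq:error}, we find
\[
Q_n'=\int x_1x_2\,\de_{x_1}\rho^n\,dx-\int D_t(x_1x_2)\,\omega^n\,dx=-\int x_2\,\rho^n\,dx+O(\gamma_n\mu_n).
\]
The change of variables $x=\Phi_t(a)$, together with \eqref{eq:flow} and $a_2f_n(a)\le0$, gives
\[
-\int x_2\,\rho^n\,dx\simeq\lambda_n\int|a_2f_n(a)|\,da\simeq\mu_n\lambda_n .
\]
Since $\lambda_n\gtrsim1$, the error is absorbed when $n_0$ is large. Thus $Q_n'\simeq\mu_n\lambda_n$, and \eqref{eq:moment} follows from $Q_n(0)=0$.

\emph{Strain.} By \eqref{eq:shape} and $\lambda_n\gtrsim1$, we have $|x|^{-4}=(r_n\lambda_n)^{-4}(1+O(\eta_n))$ on $S_n$. Hence \eqref{eq:strain} and \eqref{eq:error} yield
\[
k_{n+1}-k_n=-\frac1\pi\int\frac{x_1x_2}{|x|^4}\,\omega^n\,dx=\frac{Q_n+O(\gamma_n\mu_nt)}{\pi\,r_n^4\lambda_n^4}.
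\]
As $Q_n\gtrsim\mu_nt$, the error is again absorbed for large $n_0$. This gives \eqref{eq:increment}, because $\mu_n=r_n^4/n$.
\end{proof}

The upper bound in \eqref{eq:increment} closes the estimates, and the lower bound makes the deformation diverge.

\begin{lem}\label{lem:closing}
There are $T>0$ and $n_0$ such that, for every $N\ge n_0$, we have $T^*>T$, and \eqref{eq:boot} and \eqref{eq:induction} hold with $\tau=T$ for all $n_0\le n\le N$. Moreover,
\begin{equation}\label{eq:growth}
\lambda_n(t)\gtrsim L_n(t):=\big(t^2\log(n/n_0)\big)^{1/4},\qquad 0\le t\le T,\quad n_0\le n\le N .
\end{equation}
\end{lem}

\begin{proof}
Assume \eqref{eq:boot} on $[0,\tau]$. Condition \eqref{eq:induction} is trivial for $n=n_0$. If it holds for $n$, then \eqref{eq:increment} and \eqref{eq:size} give
\[
0\le k_{n+1}-k_n\le\frac{CT}n\le\log\frac{n+1}n ,
\]
provided $CT\le1/2$, so it holds for $n+1$. Hence Lemma~\ref{lem:key} applies to every $n$, and $E_n\le Cn^{-2/5}\le1/2$ if $n_0$ is large. By \eqref{eq:gronwall} and \eqref{eq:vel-0}, also $E_0\le e^{CT}E_0(0)\le\frac32E_0(0)$ if $T$ is small.

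Thus \eqref{eq:boot}, which is true at $t=0$, implies a strictly better bound. The finitely many functions $E_j$ are continuous, so \eqref{eq:boot} holds on all of $[0,T]\cap[0,T^*)$. On this set $\|\nabla\bu\|_\infty+\|\nabla\theta\|_\infty\lesssim N$, and therefore $T^*>T$.

Finally, \eqref{eq:increment} and \eqref{eq:size} give $k_{n+1}(s)-k_n(s)\gtrsim s/(n\lambda_n(t)^4)$ for $s\le t$. Integrating in $s$,
\[
\lambda_{n+1}(t)^4\ge\lambda_n(t)^4\exp\Big(\frac{ct^2}{n\lambda_n(t)^4}\Big)\ge\lambda_n(t)^4+\frac{ct^2}n .
\]
Summing over $n$ proves \eqref{eq:growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
One stability estimate serves both for the limit $N\to\infty$ and for uniqueness. It requires $L^\infty$ bounds on only one of the two solutions.

\begin{lem}\label{lem:stability}
Let $(\theta,\omega),(\tilde\theta,\tilde\omega)\in X_T$ solve \eqref{eq:SB}, with $T\le1$ and velocities $\bu,\tilde\bu$. Suppose that $\|(\theta,\bu)\|_{H^1}$, $\|(\tilde\theta,\tilde\bu)\|_{H^1}$, $\|\nabla\theta\|_\infty$ and $\|\omega\|_\infty$ are at most $M$ on $[0,T]$. Then $F:=\|\tilde\theta-\theta\|_2^2+\|\tilde\bu-\bu\|_2^2$ satisfies $F(t)\le C_MF(0)^{c_M}$ on $[0,T]$, where $C_M,c_M>0$ depend only on $M$.
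\end{lem}

\begin{proof}
Let $\mathbb P$ be the Leray projector. The field $\de_t\bu+\mathbb P(\bu\cdot\nabla\bu+\theta e_2)$ lies in $H^{-1}$ and has zero divergence and zero curl, so it vanishes. The same holds for the second solution. Hence $\sigma=\tilde\theta-\theta$ and $\bv=\tilde\bu-\bu$ satisfy
\[
\de_t\sigma+\tilde\bu\cdot\nabla\sigma+\bv\cdot\nabla\theta=v_2,\qquad
\de_t\bv+\mathbb P\big(\tilde\bu\cdot\nabla\bv+\bv\cdot\nabla\bu+\sigma e_2\big)=0 .
\]
We test with $(\sigma,\bv)\in C([0,T];H^1)\cap C^1([0,T];L^2)$. All trilinear terms are continuous on $H^1\subset L^4$, so the transport terms vanish by density. The linear terms cancel. By H\"older's inequality and \eqref{eq:CZ}, for every $p\ge2$,
\[
\tfrac12F'=-\int(\bv\cdot\nabla\bu)\cdot\bv-\int\sigma\,\bv\cdot\nabla\theta
\le\|\nabla\bu\|_p\|\bv\|_2^{2-4/p}\|\bv\|_4^{4/p}+MF\le C_M\,p\,F^{1-2/p}.
\]
Let $y=F/(2eM)^2\le e^{-2}$. Where $y>0$, the choice $p=\log(1/y)$ gives $y'\le C_M\,y\log(1/y)$. Integrating on each interval where $y>0$, we obtain $y(t)\le y(0)^{\exp(-C_Mt)}$, including in the case $y(0)=0$.
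\end{proof}

Fix $T$ and $n_0$ as in Lemmas~\ref{lem:data} and \ref{lem:closing}, and let $\rho_{\rm in}$ be given by \eqref{eq:data}, so that $\|\rho_{\rm in}\|_{H^2}\le\epsilon$. We now write $\rho_N,\theta_N,\omega_N,\bu_N$ for the solution with data \eqref{eq:truncated}, and $(\rho_N^j,\omega_N^j)$ for its layers.

\medskip
\noindent\textbf{Step 1: Convergence of the sequence.}
Since $\theta_N(0)\to\rho_{\rm in}$ in $L^2$, Lemma~\ref{lem:stability} and \eqref{eq:low} show that $(\theta_N,\bu_N)$ converges in $C([0,T];L^2)$. Call the limit $(\theta,\bu)$, and set $\rho=\theta-x_2$ and $\omega=\nabla^\perp\cdot\bu$.

By \eqref{eq:boot}, the layer $(\rho_N^n,\omega_N^n)$ is $O(\ell_n)$ in $H^1\times L^2$ and $O(1)$ in $H^2\times H^1$. It is therefore $O(\ell_n^{2-s})$ in $H^s\times H^{s-1}$, and this is summable in $n$ for $1\le s<2$. The remainder $(\rho_N^0+x_2,\omega_N^0)$ is bounded in $H^2\times H^1$, by \eqref{eq:low} and \eqref{eq:boot}. So $(\theta_N,\bu_N)$ is bounded in $C([0,T];H^s)$ for every $s<2$. By interpolation, it converges in each of these spaces, and in particular uniformly.

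Next consider $g_N=(\nabla\theta_N,\omega_N)$, which converges in $C([0,T];L^2)$. Given $m\ge n_0$, the layers $n>m$ have disjoint supports, so by \eqref{eq:size} they contribute $O(m^{-2/5})$ to $g_N$ in $L^\infty$. By \eqref{eq:GN}, the rest of $g_N$ has $C^{1/2}$ seminorm bounded in terms of $m$, uniformly in $N$ and $t$. Hence the functions $g_N(\cdot,t)$ have a common modulus of continuity $\varpi$. Averaging over disks of radius $h$ gives
\[
\|g_N-g_{N'}\|_\infty\le2\varpi(h)+h^{-1}\|g_N-g_{N'}\|_2\qquad\text{for all }h>0,
\]
so $g_N$ converges in $C([0,T];C^0)$.

\medskip
\noindent\textbf{Step 2: Regularity of the limit.}
By Step 1, $(\theta_N,\omega_N)\to(\theta,\omega)$ in $C([0,T];(H^1\cap C^1)\times(L^2\cap C^0))$, and the products $\bu_N\cdot\nabla\theta_N$ and $\bu_N\omega_N$ converge in $C([0,T];L^2)$. By \eqref{eq:SB}, $(\de_t\theta_N,\de_t\omega_N)$ then converges in $C([0,T];L^2\times\dot H^{-1})$. Thus $(\theta,\omega)$ is a strong solution with data $(\rho_{\rm in},0)$, and (i) holds.

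For each $m\ge n_0$, estimates \eqref{eq:self}, \eqref{eq:CZ}, \eqref{eq:GN} and \eqref{eq:inner} also bound $\nabla\bu_N$ in $C^{1/2}(\{|x|\ge r_m^2\})$, uniformly in $N$ and $t$. Together with Step 1, this proves Remark~\ref{rmk:extra}.

\medskip
\noindent\textbf{Step 3: Norm explosion.}
Fix $t\in(0,T]$ and $n>n_0$, and write $L_n=L_n(t)$. Let $N\ge n$. By \eqref{eq:shape} and \eqref{eq:growth}, the layer $(\rho_N^n,\omega_N^n)=\mathbf 1_{A_n}(\rho_N,\omega_N)$ vanishes outside the strip
\begin{equation}\label{eq:strip}
\{|x_1|\le C\ell_n/L_n\}.
\end{equation}
The $L^2$ norm of $\rho_N^n$ is conserved. Since $|x_1x_2|\lesssim\ell_nr_n$ on $S_n$, the Cauchy--Schwarz inequality gives $Q_n\lesssim\ell_n^2r_n\|\omega_N^n\|_2$. Also $\int_0^t\lambda_n\gtrsim tL_n$, by \eqref{eq:growth}. In view of \eqref{eq:moment}, we obtain
\begin{equation}\label{eq:mass}
\|\mathbf 1_{A_n}\rho_N(t)\|_2\gtrsim b_n\ell_n^2,\qquad \|\mathbf 1_{A_n}\omega_N(t)\|_2\gtrsim t\,b_n\ell_nL_n .
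\end{equation}
The strip \eqref{eq:strip} and the lower bounds \eqref{eq:mass} do not depend on $N$, so both properties pass to $(\rho,\omega)$. Likewise, $\rho$ and $\omega$ vanish in the gaps between consecutive annuli. On these two functions, multiplication by $\mathbf 1_{A_n}$ is therefore the same as multiplication by a smooth cutoff.

Suppose that $\theta(t)\in H^2$. Then $\mathbf 1_{A_n}\rho(t)$ belongs to $H^2$ and vanishes outside \eqref{eq:strip}. Applying Poincar\'e's inequality twice in $x_1$,
\[
\|\de_{x_1}^2\theta(t)\|_{L^2(A_n)}=\|\de_{x_1}^2\rho(t)\|_{L^2(A_n)}\gtrsim(L_n/\ell_n)^2\,b_n\ell_n^2=b_nL_n^2 .
\]
Similarly, if $\omega(t)\in H^1$, one application gives
\[
\|\de_{x_1}\omega(t)\|_{L^2(A_n)}\gtrsim(L_n/\ell_n)\,t\,b_n\ell_nL_n=t\,b_nL_n^2 .
\]
The annuli are disjoint, so either assumption would imply $\sum_nb_n^2L_n^4<\infty$. However,
\[
\sum_{n>n_0}b_n^2L_n^4=t^2\sum_{n>n_0}\frac{\log(n/n_0)}{n\log^2n}=\infty .
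\]
Hence $\theta(t)\notin H^2$ and $\omega(t)\notin H^1$, which is (ii).

\medskip
\noindent\textbf{Step 4: Uniqueness.}
Let $(\tilde\theta,\tilde\omega)\in X_T$ be any solution with the same data. Then $(\tilde\theta,\tilde\bu)$ is bounded in $H^1$ on $[0,T]$, and $\nabla\theta$ and $\omega$ are bounded by (i). Lemma~\ref{lem:stability} applies with $F(0)=0$ and gives $(\tilde\theta,\tilde\omega)=(\theta,\omega)$. This proves (iii), and with it the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BCMZ} R.~Bianchini, D.~C\'ordoba and L.~Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $H^2$ for the stable IPM equation}, arXiv:2410.01297.

\bibitem{BHI} R.~Bianchini, L.~E.~Hientzsch and F.~Iandoli, \emph{Strong ill-posedness in $L^\infty$ of the 2d Boussinesq equations in vorticity form and application to the 3d axisymmetric Euler equations}, arXiv:2303.16167.

\bibitem{BMZ} R.~Bianchini and L.~Mart\'inez-Zoroa, \emph{Non existence of the stable 2D Boussinesq equations in $H^2$ via density-vorticity feedback}, arXiv:2609.38584.

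\bibitem{BL} J.~Bourgain and D.~Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math., 201 (2015), pp.~97--157.

\bibitem{CN} D.~Chae and H.-S.~Nam, \emph{Local existence and blow-up criterion for the Boussinesq equations}, Proc. Roy. Soc. Edinburgh Sect. A, 127 (1997), pp.~935--946.

\bibitem{CX} Q.~Chen and Y.~Xie, \emph{Norm inflation for inviscid and fully dissipative Boussinesq systems in supercritical spaces}, arXiv:2607.13694.

\bibitem{EJ} T.~M.~Elgindi and I.-J.~Jeong, \emph{Ill-posedness for the incompressible Euler equations in critical Sobolev spaces}, Ann. PDE, 3 (2017), Paper No.~7.

\bibitem{EM} T.~M.~Elgindi and N.~Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal., 235 (2020), pp.~1979--2025.

\bibitem{EW} T.~M.~Elgindi and K.~Widmayer, \emph{Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems}, SIAM J. Math. Anal., 47 (2015), pp.~4672--4684.

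\bibitem{JK1} I.-J.~Jeong and J.~Kim, \emph{A simple proof of ill-posedness for incompressible Euler equations in critical Sobolev spaces}, arXiv:2111.14078.

\bibitem{JK2} I.-J.~Jeong and J.~Kim, \emph{Strong illposedness for SQG in critical Sobolev spaces}, arXiv:2107.07739.

\bibitem{KPY} A.~Kiselev, J.~Park and Y.~Yao, \emph{Small scale formation for the 2D Boussinesq equation}, arXiv:2211.05070.

\bibitem{KS} A.~Kiselev and V.~\v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math., 180 (2014), pp.~1205--1220.

\bibitem{LY} J.~Li and Y.~Yu, \emph{Strong ill-posedness of the 2D Boussinesq equations in supercritical Besov spaces}, arXiv:2606.15541.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Y} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz., 3 (1963), pp.~1032--1066.

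\end{thebibliography}

\end{document}
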